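\documentclass[10pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pw}{\mathcal P_2}
\newcommand{\dw}{{\bf d}_2}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\ds}{\displaystyle}
\newcommand{\om}{\omega}
\newcommand{\fl}[1]{\frac{\delta #1}{\delta m}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\title{One Bernstein estimate and short time existence for the master equations in mean field games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
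We give a short proof of the existence of classical solutions, for a small horizon, to the master equation with common noise and to the system of master equations with a major player. Our assumptions are implied by those of Cardaliaguet, Cirant and Porretta. Both results follow from one weighted Bernstein estimate on the $N$-player Nash system and an average against $m^{\otimes N}$. The proof uses no MFG system, no splitting and no stochastic calculus.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the construction of classical solutions to the master equations of mean field game (MFG) theory on a short time interval. Cardaliaguet, Cirant and Porretta \cite{CCP} obtained such solutions for games with a common noise and for games with a major player. We prove their two existence theorems at once, by a much shorter argument.

Both problems are particular cases of the system
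\begin{equation}\label{ME}
\left\{\begin{array}{rl}
(i)&\ds -\partial_tU^0-\cL U^0+H^0(x_0,D_{x_0}U^0,m)\\
&\ds\qquad+\int_{\R^d}D_mU^0(t,x_0,m,y)\cdot H_p(x_0,y,D_xU(t,x_0,y,m),m)\,m(dy)=0,\\[2mm]
(ii)&\ds -\partial_tU-\cL U+H(x_0,x,D_xU,m)+D_{x_0}U\cdot H^0_p(x_0,D_{x_0}U^0,m)\\
&\ds\qquad+\int_{\R^d}D_mU(t,x_0,x,m,y)\cdot H_p(x_0,y,D_xU(t,x_0,y,m),m)\,m(dy)=0,\\[2mm]
(iii)&U^0(T,x_0,m)=G^0(x_0,m),\qquad U(T,x_0,x,m)=G(x_0,x,m),
\end{array}\right.
\end{equation}
posed for $t\in(0,T)$, $x_0\in\R^{d_0}$, $x\in\R^d$ and $m\in\Pw$, where
\begin{align*}
\cL V={}&\Delta_{x_0}V+\Tr\big((a(t,x)+a^0)D^2_{xx}V\big)+\int\Tr\big((a(t,y)+a^0)D^2_{ym}V\big)m(dy)\\
&+2\int\Tr(a^0D^2_{xm}V)\,m(dy)+\iint\Tr(a^0D^2_{mm}V)\,m(dy)m(dy').
\end{align*}
The unknowns $U^0(t,x_0,m)$ and $U(t,x_0,x,m)$ are the values of the major player and of a minor player facing a population $m$. The matrices $a$ and $a^0$ describe the individual and the common noise. If $d_0=0$, so that $x_0$ is absent, and $H^0=G^0=0$, then \eqref{ME}-(ii) is the second order master equation of \cite[Theorem 3.2]{CCP}. If $a=I_d$ and $a^0=0$, then \eqref{ME} is the major player system of Lasry and Lions \cite{LL}, solved in \cite[Theorem 4.2]{CCP}.

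Most constructions of classical solutions follow the characteristics. One solves a forward-backward system and shows that its solution is twice differentiable in the initial measure \cite{CDLL,CD,CCD}. In \cite{CCP} this is done for the deterministic MFG system and its first and second linearizations, and the remaining noise is added by a splitting scheme. Mou, Zhang and Zhou \cite{MZZ} recently gave a general version of the method, which covers major players and degenerate noise. They represent the measure derivative through linear McKean--Vlasov forward-backward stochastic equations, iterate the representation, and conclude by It\^o's formula on $\Pw$. The Lipschitz solutions of \cite{BLL,Me} avoid differentiating in $m$, but they are not classical solutions.

Another route, proposed by Lions \cite{Li}, is to estimate the Nash system of the $N$-player game uniformly in $N$ and pass to the limit. Such estimates were proved by Cirant and Redaelli \cite{CR} under semimonotonicity, partly by the Bernstein method; see also \cite{Re} for weighted estimates in short time. The work closest to ours is that of Jackson and M\'esz\'aros \cite{JM}, who obtain classical solutions by this route. They treat games of controls with common noise and no major player, for $C^5$ data and a strictly convex Lagrangian. Their derivatives are estimated one type after another, in a specific order, through forward-backward stochastic equations.

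We follow the second route. Three devices make it short.
\begin{itemize}
\item \emph{Weights.} A derivative of the value of player $i$ should carry a factor $1/N$ for each other minor player that it involves. These weights satisfy the two elementary inequalities \eqref{W}, and no further combinatorics is needed. One differential inequality then controls all derivatives up to order three, for all players. The coupling between the equations is absorbed by the dissipation of the whole population, an idea found, at the level of the limit system, in the uniqueness proof of \cite[Section 4.3]{CCP}.
\item \emph{Averaging.} We integrate the Nash values against $m^{\otimes N}$. The result is a polynomial in $m$ whose derivatives are explicit, and the second order part of the Nash system turns exactly into $\cL$. This lifting is familiar in mean field control \cite{CGKPR,CDJS,BCE}.
\item \emph{Labels.} The solutions of \cite{CCP} have bounded derivatives $\delta/\delta m$, which does not follow from bounds on $D_m$. We give each minor player a parameter that switches off its influence on the others. The missing bounds become derivative bounds and require no separate estimate.
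\end{itemize}
Apart from these, we use only linear parabolic theory in a fixed dimension, the law of large numbers and Ascoli's theorem. As in \cite{CCP}, $a$ is uniformly elliptic and $a^0$ is constant. Uniqueness is not part of the two theorems and is not discussed here.

Section \ref{sec.not} contains the notation and the assumptions. In Section \ref{sec.main} we state the theorem and derive it from the estimate on the Nash system, which is proved in Section \ref{sec.est}. Two routine facts are proved in the appendices.

\section{Notation and assumptions}\label{sec.not}

\subsection{Notation}

We write $\Pw$ for the set of probability measures on $\R^d$ with finite second moment and $\dw$ for the Wasserstein distance. The Euclidean norm of a vector or tensor is $|\cdot|$. The space $C^k_b$ consists of the functions with bounded continuous derivatives up to order $k$, and $C^{k_1,k_2}_b$, $C^{k_1,k_2,k_3}_b$ are its versions with a separate order for each variable. Constants $C$ depend on the data, but never on the number $N$ of players or on the horizon $T\le1$.

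\subsection{Derivatives in the space of measures}

A \emph{flat derivative} of $\Phi:\R^k\times\Pw\to\R$ is a bounded continuous map $\fl\Phi(\xi,m,y)$ such that
\begin{equation}\label{flat}
\Phi(\xi,m')-\Phi(\xi,m)=\int_0^1\!\!\int_{\R^d}\fl\Phi(\xi,(1-s)m+sm',y)\,(m'-m)(dy)\,ds.
\end{equation}
It is unique up to a function of $(\xi,m)$, so $D_m\Phi:=D_y\fl\Phi$ is unambiguous. Subtracting its mean against $m$ gives the normalized derivative of \cite{CCP}, which is again bounded and continuous. We set $D^2_{ym}=D_yD_m$, $D^2_{xm}=D_xD_m$ and $D^2_{mm}=D_mD_m$.

\begin{Definition}
We write $\Phi\in\cC^0_K$ if $|\Phi|\le K$ and $\Phi$ is $K$-Lipschitz for the distance $(|\xi-\xi'|^2+\dw^2(m,m'))^{1/2}$. For $r=1,2$, we write $\Phi\in\cC^r_K$ if $\Phi\in\cC^0_K$ and, for some choice of the flat derivative, $D_\xi\Phi$, $\fl\Phi$ and $D_m\Phi$ exist and belong to $\cC^{r-1}_K$. Here $y$ is counted among the Euclidean variables, and vector valued maps are treated componentwise. Finally $\cC^r=\bigcup_K\cC^r_K$.
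\end{Definition}

\subsection{Assumptions on the data}\label{sec.hyp}

\begin{itemize}
\item[(A1)] The symmetric matrix $a$ is continuous on $[0,1]\times\R^d$, satisfies $a\ge\lambda I_d$ for some $\lambda\in(0,1]$, and is bounded in $C^3_b(\R^d)$ uniformly in time. The matrix $a^0$ is constant, symmetric and nonnegative.
\item[(A2)] The maps $G^0$ and $G$ belong to $\cC^2$. So do the products of $H^0$, $H^0_p$, $H$ and $H_p$ with any smooth compactly supported function of $p$.
\end{itemize}

\begin{Remark}\label{rem.hyp}\rm
The assumptions of \cite[Section 2.3]{CCP} imply these. (Continuity of $a$ in time is tacit there, since $\partial_tU$ is required to be continuous.) For (A2), suppose that $\Phi$, $\fl\Phi$ and $\frac{\delta^2\Phi}{\delta m^2}$ are bounded, uniformly in $m$, in $C^3_b$, $C^{2,3}_b$ and $C^{1,2,2}_b$ respectively, and that $m\mapsto\frac{\delta^2\Phi}{\delta m^2}$ is $\dw$-Lipschitz with values in $C^{0,1,1}_b$. These are the conditions of \cite{CCP} on $G^0$ for $k=3$. Their conditions with $n\geq4$ and $k=3$ give the same for $G$ and, locally uniformly in $p$, for $H^0,H^0_p,H,H_p$. To have $\Phi\in\cC^2$, the functions
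$$
D^r_\xi\Phi\ \ (r\le2),\qquad D^r_\xi D^s_y\fl\Phi\ \ (r\le1,\ r+s\le2),\qquad D^s_yD^{s'}_{y'}\frac{\delta^2\Phi}{\delta m^2}\ \ (s,s'\le1)
$$
must be bounded and Lipschitz. Each is bounded and has one more bounded Euclidean derivative. The first two families have a bounded derivative $D_m$, so they are Lipschitz in $m$, and the third is Lipschitz in $m$ by assumption.
\end{Remark}

\section{The master equations}\label{sec.main}

We use the notion of solution of \cite{CCP}.

\begin{Definition}
A pair $(U^0,U)$ is a classical solution of \eqref{ME} if it satisfies \eqref{ME}, and both maps, together with all their derivatives appearing there, are bounded and jointly continuous.
\end{Definition}

\begin{Theorem}\label{thm}
Under {\rm(A1)} and {\rm(A2)} there exist $T_0,M>0$ such that, for every $T\le T_0$, system \eqref{ME} has a classical solution with $U^0(t),U(t)\in\cC^2_M$ for all $t\in[0,T]$. In particular $D_{x_0}U^0$ and $D_{x_0,x}U$ are Lipschitz in the space and measure variables, uniformly in time.
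\end{Theorem}

By Remark \ref{rem.hyp}, this contains Theorems 3.2 and 4.2 of \cite{CCP}. The proof occupies the rest of this section, except for Proposition \ref{prop}, which is proved in Section \ref{sec.est}.

\subsection{Definition of the Nash system}

Let $N\ge4$ and $I=\{0,\dots,N\}$. The major player has state $z_0=x_0$. Minor player $j\ge1$ has state $z_j=(x_j,\theta_j)\in\R^d\times\R$, made of a \emph{position} and a \emph{label}. We denote by $\nabla_j$ the gradient in $x_j$, by $D_j$ the gradient in $z_j$, and we set $\nabla=(\nabla_0,\dots,\nabla_N)$. Fix a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[3/4,\infty)$, and put
$$
m_z=\frac1N\sum_{j=1}^N\Big(\chi(\theta_j)\delta_{x_j}+(1-\chi(\theta_j))\delta_0\Big).
$$
This is the empirical measure when all labels equal $1$. It does not depend on $x_j$ when $\theta_j\le1/4$.

To \emph{mollify} means to convolve, in each scalar variable, with one fixed smooth probability density supported in $[-1/N,1/N]$. For $i\ge1$, let $g^i(z)$, $b^i(z,p)$ and $f^i(z,p)$ be the mollifications of
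$$
G(x_0,x_i,m_z),\qquad\zeta(p)H_p(x_0,x_i,p,m_z),\qquad\zeta(p)\,(p\cdot H_p-H)(x_0,x_i,p,m_z).
$$
Here $\zeta$ is smooth, compactly supported and equal to $1$ on $\{|p|\le M\}$, and $M$ is the constant of Lemma \ref{lem.data} below, which is determined by $G^0$ and $G$. Define $g^0,b^0,f^0$ in the same way from $G^0$ and $H^0$. Let $a_N$ be the mollification of $a$, after extending $a$ constantly in time. The Nash system (compare \cite{CCP2}) is
\begin{equation}\label{Nash}
\cA u^i=\hat f^i,\qquad u^i(T)=g^i\qquad(i\in I),
\end{equation}
where $\hat b^j=b^j(z,\nabla_ju^j)$, $\hat f^j=f^j(z,\nabla_ju^j)$ and
$$
\cA=-\partial_t-L+\sum_{j\in I}\hat b^j\cdot\nabla_j,\qquad
L=\Delta_{x_0}+\sum_{j\ge1}\Tr\big(a_N(t,x_j)\nabla_j\nabla_j\big)+\sum_{j,k\ge1}\Tr(a^0\nabla_j\nabla_k).
$$
The labels are only parameters in this system. The next lemma is proved in Appendix \ref{app.A}.

\begin{Lemma}\label{lem.ex}
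For all $N$ and $T\le1$, system \eqref{Nash} has a unique solution that is $C^\infty_b$ in $(t,z)$. Permuting the minor players permutes the $u^i$ accordingly. If $k\notin\{0,i\}$ and $\theta_k=0$, then $u^i$ does not depend on $x_k$.
\end{Lemma}

We now introduce the norms. A \emph{word} $\alpha$ is a finite, possibly empty, list of elements of $I$, called its letters. Its length is $|\alpha|$, and concatenation is written as a product. Set
$$
\om_i(\alpha)=N^{-\nu},\qquad\nu=\text{number of distinct letters of $\alpha$ other than $0$ and $i$}.
$$
For words of length at most three, define the tensors
$$
D_\emptyset\phi=\phi,\qquad D_j\phi,\qquad D_{jk}\phi=D_jD_k\phi,\qquad D_{ljk}\phi=\nabla_lD_jD_k\phi .
$$
Note that in the last one the first derivative is taken in the position only. For $|\beta|\le2$ let $A(\beta)=\{\beta\}\cup\{l\beta:\ l\in I\}$. For a family $v=(v_\alpha)$ and a smooth function $\phi(z)$, put
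$$
[v]_{i,\beta}^2=\sum_{\alpha\in A(\beta)}\frac{|v_\alpha|^2}{\om_i(\alpha)\,\om_i(\beta)},\qquad
\|\phi\|_i=\max_{|\beta|\le2}\ \sup_z\ \big[(D_\alpha\phi(z))_\alpha\big]_{i,\beta}.
$$
This is a weighted $C^{2,1}$ norm. Indeed, let $S$ be the set formed by $0$, $i$ and the letters of $\beta$. The ratio $\om_i(l\beta)/\om_i(\beta)$ equals $1$ for $l\in S$ and $1/N$ otherwise. By Cauchy--Schwarz, $\|\phi\|_i\le K$ therefore implies, for $|\beta|\le2$ and for $z,z'$ with the same labels,
\begin{equation}\label{lip}
\frac{|D_\beta\phi(z)|}{\om_i(\beta)}\le K,\qquad
\frac{|D_\beta\phi(z)-D_\beta\phi(z')|}{\om_i(\beta)}\le K\Big(\sum_{l\in S}|x_l-x_l'|^2+\frac1N\sum_{l\notin S}|x_l-x'_l|^2\Big)^{1/2}.
\end{equation}
Conversely, \eqref{lip} for all $|\beta|\le2$ gives $\|\phi\|_i\le cK$ with $c=c(d,d_0)$. For the terms $D_{l\beta}\phi$, use the first bound if $|\beta|\le1$, and the second bound and duality if $|\beta|=2$.

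\begin{Proposition}\label{prop}
There exists $T_0>0$, independent of $N$, such that for $T\le T_0$ we have $\|u^i(t)\|_i\le M$ for all $i\in I$ and $t\in[0,T]$.
\end{Proposition}

\subsection{Estimates of the averages}

Let $T\le T_0$. For a set $S$ with $0\in S\subset I$, define
$$
\langle\phi\rangle_S\big((x_l)_{l\in S},m\big)=\int\phi(z)\big|_{\theta_1=\dots=\theta_N=1}\ \prod_{j\notin S}m(dx_j).
$$
Our approximate solutions are $U^{0,N}=\langle u^0\rangle_{\{0\}}$ and $U^N=\langle u^1\rangle_{\{0,1\}}$, with $x=x_1$.

\begin{Lemma}\label{lem.reg}
For all $t\in[0,T]$, the maps $U^{0,N}(t)$ and $U^N(t)$ belong to $\cC^2_M$.
\end{Lemma}

\begin{proof}
Call $\phi\in C^\infty_b$ \emph{admissible for $S$} if it is symmetric in $(z_j)_{j\notin S}$ and, for each $j\notin S$, does not depend on $x_j$ when $\theta_j=0$. By Lemma \ref{lem.ex}, $u^i(t)$ is admissible for $\{0,i\}$. Write
$$
J_j\phi=\phi|_{\theta_j=1}-\phi|_{\theta_j=0}=\int_0^1\partial_{\theta_j}\phi\,d\theta_j .
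$$
Let $\phi$ be admissible for $S$, let $n=\#(I\setminus S)$, and fix $j\notin S$. By the product rule and symmetry, $n\langle\phi\rangle_{S\cup\{j\}}$, with $y=x_j$, is a flat derivative of $\langle\phi\rangle_S$. We may subtract from it the average of $n\phi|_{\theta_j=0}$, which does not depend on $y$. Hence, for $l\in S$,
\begin{equation}\label{rules}
D_{x_l}\langle\phi\rangle_S=\langle\nabla_l\phi\rangle_S,\qquad
\fl{}\langle\phi\rangle_S=n\langle J_j\phi\rangle_{S\cup\{j\}},\qquad
D_m\langle\phi\rangle_S=n\langle\nabla_j\phi\rangle_{S\cup\{j\}}.
\end{equation}
The functions on the right are admissible for the indicated sets, so these rules can be iterated.

Apply at most two of these operations to $\langle u^i\rangle_{\{0,i\}}$. Each component of the result has the form $c\langle\psi\rangle_S$, where $S$ consists of $0$, $i$ and the letters of a word $\beta$ with $|\beta|\le2$, the constant satisfies $0\le c\le1/\om_i(\beta)$, and $\psi$ is a component of $D_\beta u^i$, possibly integrated over $[0,1]$ in some labels. By \eqref{lip} this function is bounded by $M$. Now integrate the second inequality of \eqref{lip}, taking the pairs $(x_l,x_l')_{l\notin S}$ independent and distributed according to an optimal coupling of $m$ and $m'$. Jensen's inequality shows that the function is $M$-Lipschitz.
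\end{proof}

\begin{Lemma}\label{lem.eq}
The pair $(U^{0,N},U^N)$ satisfies \eqref{ME}, with $a_N$ in place of $a$, up to errors in the equations and in the terminal conditions which are uniformly bounded and tend to $0$ pointwise as $N\to\infty$.
\end{Lemma}

\begin{proof}
Fix $(t,x_0,x,m)$ and set all labels equal to $1$. We take the expectation of the $i$-th equation of \eqref{Nash} at the point $X=(x_0,X_1,\dots,X_N)$. For $i=0$ the $X_j$ are independent with law $m$. For $i=1$ we make the same choice, except that $X_1=x$.

\emph{The linear part.} By symmetry and \eqref{rules}, $\E[Lu^i]$ is exactly $\cL U^{0,N}$ for $i=0$ and $\cL U^N$ for $i=1$, with $a_N$ in place of $a$. For instance, when $i=1$,
$$
\sum_{j\ge2}\E[\nabla_j\nabla_ju^1]=\int D^2_{ym}U^Ndm,\qquad
\sum_{j,k\ge2,\ j\ne k}\E[\nabla_j\nabla_ku^1]=\iint D^2_{mm}U^Ndm\,dm,
$$
and $\sum_{j\ge2}\E[\nabla_1\nabla_ju^1]=\int D^2_{xm}U^Ndm$.

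\emph{The nonlinear part.} Let $p_0=D_{x_0}U^{0,N}(t,x_0,m)$ and $p_j=D_xU^N(t,x_0,X_j,m)$ for $j\ge1$. Thus $p_j$ is the average of $\nabla_ju^j$ against $m$ in all the variables $x_k$ with $k\notin\{0,j\}$. For such $k$,
$$
\nabla_ju^j=\nabla_ju^j|_{\theta_k=0}+J_k\nabla_ju^j .
$$
The first term does not depend on $x_k$ and the second is at most $M/N$. So changing $x_k$ changes $\nabla_ju^j$ by at most $2M/N$. Averaging out the variables one at a time produces at most $N$ orthogonal increments of at most this size. When $i=1$ and $j\ne1$, we first replace $x$ by a sample of $m$, at the cost of a further $2M/N$. Therefore
$$
\E|\nabla_ju^j(X)-p_j|\le CN^{-1/2}\qquad\text{for all }j\in I.
$$
Both vectors lie in $\{|p|\le M\}$, where $\zeta=1$, and mollification changes the data by at most $C/N$. It follows that $\hat b^j(X)$ and $\hat f^j(X)$ differ in $L^1$ from the values of $H_p$ and $p\cdot H_p-H$ at $(x_0,X_j,p_j,m)$ by at most
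$$
\varepsilon_N=C\big(N^{-1/2}+\E[\min\{1,\dw(m_X,m)\}]\big).
$$
For $j=0$ the same holds with $H^0$ and the point $(x_0,p_0,m)$. By the law of large numbers, $\varepsilon_N\to0$.

Since $|\nabla_ju^i|\le M\om_i(j)$ and $\sum_j\om_i(j)\le3$, substituting these values in $\E[\sum_j\hat b^j\cdot\nabla_ju^i-\hat f^i]$ costs at most $C\varepsilon_N$. After the substitution, the term $j=i$ combines with $\hat f^i$ to give the Hamiltonian. By \eqref{rules}, the terms $j\notin\{0,i\}$ add up to the integral against $m$ in \eqref{ME}. For $i=1$, the term $j=0$ is $D_{x_0}U^N\cdot H^0_p(x_0,p_0,m)$. Finally, $\E[g^i(X)]$ is within $C\varepsilon_N$ of the terminal condition in \eqref{ME}.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

By Lemmas \ref{lem.reg} and \ref{lem.eq}, the maps $U^{0,N}$ and $U^N$ are Lipschitz in time, uniformly in $N$. By Lemma \ref{lem.asc} and a diagonal argument, a subsequence converges pointwise at all rational times, hence at all times, to a pair $(U^0,U)$ which is Lipschitz in time. Lemma \ref{lem.asc} also shows that $U^0(t),U(t)\in\cC^2_M$ and that all the space and measure derivatives appearing in \eqref{ME} converge pointwise.

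If $t_n\to t$, then $(U^0,U)(t_n)\to(U^0,U)(t)$, so the same lemma shows that these derivatives of $(U^0,U)$ are continuous in time. They are Lipschitz in the other variables, uniformly in time, and therefore jointly continuous.

Integrate the equations of Lemma \ref{lem.eq} over $[t,T]$ and let $N\to\infty$. By dominated convergence we obtain \eqref{ME} in time-integrated form. The integrands are bounded and jointly continuous. Hence $\partial_tU^0$ and $\partial_tU$ exist, are bounded and jointly continuous, and \eqref{ME} holds. \qed

\section{Estimates on the Nash system}\label{sec.est}

\subsection{The weights and the data}

For all $i,j\in I$ and all words $\alpha,\gamma$,
\begin{equation}\label{W}
\om_i(j\alpha)\,\om_j(\gamma)\le\om_i(j\alpha\gamma),\qquad\qquad
\sum_{k\in I}\om_i(k\alpha)\le(|\alpha|+3)\,\om_i(\alpha).
\end{equation}
The first inequality holds because a letter of $j\alpha\gamma$ other than $0,i$ is either a letter of $j\alpha$, or a letter of $\gamma$ other than $0,j$. For $j=i$ it reads $\om_i(\alpha)\om_i(\gamma)\le\om_i(\alpha\gamma)$. In the second inequality, at most $|\alpha|+2$ terms equal $\om_i(\alpha)$, and the others, at most $N$ in number, equal $\om_i(\alpha)/N$.

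If $\|\phi\|_i\le K$ and $|\beta|\le2$, the definition of the norm, Cauchy--Schwarz and \eqref{W} give
\begin{equation}\label{use}
|D_\beta\phi|\le K\om_i(\beta),\qquad\sum_{l\in I}|\nabla_lD_\beta\phi|\le3K\om_i(\beta).
\end{equation}

\begin{Lemma}\label{lem.data}
There exists $M\ge1$, depending only on $G^0$, $G$, $\chi$ and the dimensions, such that $\|g^i\|_i\le M/3$ for all $N$ and $i$. Moreover $\|b^i\|_i+\|f^i\|_i\le C$, where $p$ is counted as a part of $x_i$.
\end{Lemma}

\begin{proof}
For $\Phi\in\cC^1$ and $j\ge1$, formula \eqref{flat} gives, for fixed $\xi$,
\begin{align*}
\nabla_j[\Phi(\xi,m_z)]&=\frac{\chi(\theta_j)}ND_m\Phi(\xi,m_z,x_j),\\
\partial_{\theta_j}[\Phi(\xi,m_z)]&=\frac{\chi'(\theta_j)}N\Big(\fl\Phi(\xi,m_z,x_j)-\fl\Phi(\xi,m_z,0)\Big).
\end{align*}
Let $\phi(z)=\Phi(x_0,x_i,m_z)$ with $\Phi\in\cC^2_K$, let $|\beta|\le2$, and let $S$ be as in \eqref{lip}. When a letter outside $\{0,i\}$ occurs for the first time, the corresponding derivative acts only through $m_z$ and produces a factor $1/N$. So each component of $D_\beta\phi$ is a sum of a bounded number of terms $c(\theta)\Psi$, where $|c|\le C\om_i(\beta)$ and $\Psi$ is an element of $\cC^0_K$ evaluated at $m_z$ and at points among $0$ and $(x_l)_{l\in S}$. When $z$ and $z'$ have the same labels, $\dw^2(m_z,m_{z'})\le\frac1N\sum_l|x_l-x_l'|^2$. Hence \eqref{lip} holds for $\phi$, with a constant depending only on $K$, $\chi$ and the dimensions. These bounds are preserved by mollification, and they then control $\|\cdot\|_i$. By (A2), this argument applies to $g^i$, $b^i$ and $f^i$.
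\end{proof}

\subsection{The differentiated system}

For $|\alpha|\le3$, we collect the source terms in
$$
s^j_\alpha=\om_j(\alpha)+|D_\alpha u^j|+|(D_\alpha b^j)(z,\nabla_ju^j)|+|(D_\alpha f^j)(z,\nabla_ju^j)| .
$$

\begin{Lemma}\label{lem.diff}
At any time at which $\max_j\|u^j(t)\|_j\le M$, we have $[s^j]_{j,\beta}\le C$ for $|\beta|\le2$, and
\begin{equation}\label{key}
|\cA D_\alpha u^j|\le C\sum_{k\in I}\om_j(k)\big(|\nabla D_\alpha u^k|+s^k_\alpha\big)\qquad(j\in I,\ |\alpha|\le3).
\end{equation}
\end{Lemma}

\begin{proof}
The first claim follows from \eqref{W} and Lemma \ref{lem.data}. For the second, we argue on one component of $D_\alpha$ at a time. Differentiating \eqref{Nash} gives
\begin{equation}\label{leib}
\cA D_\alpha u^j=D_\alpha\hat f^j+(D_\alpha L-LD_\alpha)u^j-\sum_{\gamma\ne\emptyset}\ \sum_{k\in I}D_\gamma\hat b^k\cdot\nabla_kD_{\gamma'}u^j,
\end{equation}
where $(\gamma,\gamma')$ runs over the ways of sharing the derivatives of $\alpha$ between the two factors. Since $\om_j(j)=1$, every term bounded by $C(|\nabla D_\alpha u^j|+s^j_\alpha)$ is acceptable for \eqref{key}.

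\emph{The compositions.} By the chain rule, $D_\gamma\hat b^k$ is a sum of products
$$
(D_p^rD_{\gamma_0}b^k)\ \nabla_kD_{\gamma_1}u^k\cdots\nabla_kD_{\gamma_r}u^k,
$$
where $\gamma_0,\dots,\gamma_r$ partition $\gamma$ and $\gamma_1,\dots,\gamma_r$ are nonempty. If every part has length at most two, then \eqref{use} and \eqref{W} bound the product by $C\om_k(\gamma_0)\cdots\om_k(\gamma_r)\le C\om_k(\gamma)$. The only other products are $D_\gamma b^k$ and $D_pb^k\,\nabla_kD_\gamma u^k$ with $|\gamma|=3$. Thus
\begin{equation}\label{chain}
|D_\gamma\hat b^k|\le C\om_k(\gamma)\quad\text{if }|\gamma|\le2,\qquad\qquad|D_\alpha\hat b^k|\le C\big(|\nabla D_\alpha u^k|+s^k_\alpha\big).
\end{equation}
The same bounds hold for $\hat f^k$, so the first term of \eqref{leib} is acceptable.

\emph{The commutator.} In each of its terms, $r\ge1$ position derivatives with the same letter $l$ fall on $a_N(t,x_l)$, and they are replaced on $u^j$ by $\nabla_l\nabla_l$. The resulting derivative of $u^j$ is a component of $\nabla_lD_\alpha u^j$ if $r=1$, and of $D_\alpha u^j$ if $r=2$. If $r=3$, then $\alpha=lll$ and it is bounded by $M\om_j(ll)=M\om_j(\alpha)$. All these terms are acceptable.

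\emph{The drift.} We estimate the sum over $k$ in \eqref{leib} according to the length of $\gamma'$.
\begin{itemize}
\item If $\gamma'$ is empty, then $|\nabla_ku^j|\le M\om_j(k)$, and \eqref{chain} bounds the sum by the right-hand side of \eqref{key}.
\item If $|\gamma'|=1$, then \eqref{use}, \eqref{chain} and \eqref{W} bound the sum by
$$
C\sum_k\om_j(k\gamma')\,\om_k(\gamma)\le C\sum_k\om_j(k\alpha)\le C\om_j(\alpha).
$$
\item If $|\gamma'|=2$, then $\gamma$ is a single letter $l$. The term $k=l$ is at most $C|D_\alpha u^j|$. For $k\ne l$ we have $\om_k(l)\le\om_j(l)$, so by \eqref{use} the other terms add up to at most $C\om_j(l)\om_j(\gamma')\le C\om_j(\alpha)$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

Fix $i\in I$ and a word $\beta$ with $|\beta|\le2$. For $\alpha\in A(\beta)$ and $v=(v^j)_{j\in I}$, set
$$
|v|_\alpha^2=\sum_{j\in I}\kappa^j_\alpha|v^j|^2,\qquad\kappa^j_\alpha=\frac{\om_i(j)^2\,\om_i(\alpha)}{\om_i(j\alpha)}.
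$$
Thus $\kappa^j_\alpha$ equals $1$ for $j\in\{0,i\}$, equals $N^{-2}$ for the other letters of $\alpha$, and equals $N^{-1}$ for the remaining players. For a family $v=(v^j_\alpha)$, put
$$
\cE(v)=\sum_{\alpha\in A(\beta)}\frac{|v_\alpha|^2_\alpha}{\om_i(\alpha)\om_i(\beta)}.
$$

\emph{Step 1: two properties of these norms.} First, for nonnegative $v^k$,
\begin{equation}\label{P1}
\Big|\Big(\sum_k\om_j(k)v^k\Big)_{j\in I}\Big|_\alpha\le C|v|_\alpha .
\end{equation}
Indeed, $\sum_k\om_j(k)v^k\le v^j+\sum_k\om_i(k)v^k$. By Cauchy--Schwarz and \eqref{W},
$$
\Big(\sum_k\om_i(k)v^k\Big)^2\le|v|^2_\alpha\sum_k\frac{\om_i(k\alpha)}{\om_i(\alpha)}\le6|v|^2_\alpha .
$$
Since $\sum_j\kappa^j_\alpha\le\sum_j\om_i(j)\le3$, this proves \eqref{P1}. Second,
\begin{equation}\label{P2}
[v^i]^2_{i,\beta}\le\cE(v)\le5\max_{j\in I}\,[v^j]^2_{j,\beta}.
\end{equation}
The lower bound holds because $\kappa^i_\alpha=1$. For the upper bound, \eqref{W} gives $\om_i(j)\om_j(\alpha)\le\om_i(j\alpha)$ and $\om_i(j)\om_j(\beta)\le\om_i(j\beta)$. Therefore
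$$
\frac{\kappa^j_\alpha}{\om_i(\alpha)\om_i(\beta)}=\frac{\om_i(j)^2}{\om_i(j\alpha)\om_i(\beta)}
\le\frac{\om_i(j\beta)}{\om_i(\beta)}\cdot\frac1{\om_j(\alpha)\om_j(\beta)} .
$$
Multiply by $|v^j_\alpha|^2$, sum over $\alpha$ and then over $j$, and use $\sum_j\om_i(j\beta)\le5\om_i(\beta)$.

\emph{Step 2: the Bernstein inequality.} Suppose that $\max_j\|u^j(t)\|_j\le M$ for all $t\in[t_0,T]$. By (A1), every smooth tensor field $\phi$ satisfies $\cA|\phi|^2\le2|\phi||\cA\phi|-2\lambda|\nabla\phi|^2$. Apply this to $\phi=D_\alpha u^j$, multiply by $\kappa^j_\alpha$ and sum over $j$. Write $q^j_\alpha=|\nabla D_\alpha u^j|$ and recall that $|D_\alpha u^j|\le s^j_\alpha$. By \eqref{key}, \eqref{P1} and Young's inequality,
$$
\cA\big(|D_\alpha u|^2_\alpha\big)\le C|s_\alpha|_\alpha\big(|q_\alpha|_\alpha+|s_\alpha|_\alpha\big)-2\lambda|q_\alpha|^2_\alpha\le C|s_\alpha|^2_\alpha .
$$
By \eqref{P2} and Lemmas \ref{lem.diff} and \ref{lem.data}, the function $w=\cE\big((D_\alpha u^j)_{j,\alpha}\big)$ therefore satisfies
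$$
\cA w\le C\,\cE(s)\le C_1\quad\text{on }[t_0,T],\qquad\qquad w(T)\le\tfrac59M^2,
$$
where $C_1$ does not depend on $N$, $i$, $\beta$, $t_0$ or $T$. The maximum principle, for each fixed value of the labels, gives $w\le\frac59M^2+C_1T$. Since $i$ and $\beta$ are arbitrary, \eqref{P2} yields
$$
\max_i\|u^i(t)\|_i^2\le\tfrac59M^2+C_1T\qquad\text{for }t\in[t_0,T].
$$

\emph{Step 3: conclusion.} Take $T_0=\min\{1,M^2/(9C_1)\}$. The map $t\mapsto\max_i\|u^i(t)\|_i$ is continuous by Lemma \ref{lem.ex}, and it is at most $M/3$ at time $T$. By Step 2, if it is at most $M$ on $[t_0,T]$, then it is at most $\sqrt{2/3}\,M$ there. So it never reaches $M$ on $[0,T]$. \qed

\appendix

\section{Parabolic systems in a fixed dimension}\label{app.A}

In this appendix $N$ is fixed, and constants may depend on it. The operator $L$ is uniformly elliptic in the positions and has $C^\infty_b$ coefficients. We use two classical facts \cite[Chapters 2 and 9]{Fr}. The first is the maximum principle: if $w\in C^\infty_b$ and $\cA w\le c$ on $[t_0,T]$, then $w(t)\le\sup w(T)+c(T-t)$. The second is that the backward evolution operator $P_{t,s}$ of $L$ satisfies
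$$
\|P_{t,s}\phi\|_{C^k_b}+\sqrt{s-t}\,\|\nabla P_{t,s}\phi\|_{C^k_b}\le C_k\|\phi\|_{C^k_b}\qquad(k\ge0,\ t<s).
$$
Since $P_{t,s}$ commutes with derivatives in the labels, these norms may be taken in the full variable $z$.

\begin{proof}[Proof of Lemma \ref{lem.ex}]
Write \eqref{Nash} as
$$
u(t)=P_{t,T}g+\int_t^TP_{t,s}\Psi(\cdot,\nabla u(s))\,ds,
$$
where $\Psi(z,q)$ is smooth and is $O(1+|q|)$ together with each of its derivatives. For each $k$, the contraction principle in the norm $\sup_t(\|u\|_{C^k_b}+\|\nabla u\|_{C^k_b})$ gives a unique local solution, which continues as long as this norm is finite. We have $\|\Psi(\cdot,\nabla u)\|_{C^k_b}\le C(1+\|\nabla u\|_{C^k_b})$, where for $k\ge1$ the constant depends on $\|\nabla u\|_{C^{k-1}_b}$. Gronwall's lemma with the kernel $(s-t)^{-1/2}$ and induction on $k$ bound all these norms on $[0,T]$. Time derivatives are then bounded by the equation. The symmetry follows from uniqueness.

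Finally, fix $k\ge1$ and labels with $\theta_k=0$. Then $g^i$, $b^i$ and $f^i$ do not depend on $x_k$ for $i\ne k$. Differentiating the equations with $i\ne k$, we find that $v=(\nabla_ku^i)_{i\ne k}$ satisfies $v(T)=0$ and $|\cA v|\le C(|v|+|\nabla v|)$. Hence $\cA|v|^2\le C|v|^2$, and the maximum principle applied to $e^{Ct}|v|^2$ gives $v=0$.
\end{proof}

\section{Functions on $\Pw$}

\begin{Lemma}\label{lem.asc}
Let $r\le2$. Every sequence in $\cC^r_K$ has a subsequence converging pointwise to an element of $\cC^r_K$. If $\Phi_n\in\cC^r_K$ converges pointwise to $\Phi$, then so do the derivatives obtained by applying at most $r$ of the operators $D_\xi$, $D_y$ and $D_m$.
\end{Lemma}

\begin{proof}
For $r=0$, use a diagonal argument on a countable dense subset of $\R^k\times\Pw$ and the uniform Lipschitz bound. For $r\ge1$, by induction we may extract a subsequence along which $\Phi_n$, $D_\xi\Phi_n$, $\fl{\Phi_n}$ and $D_m\Phi_n$ converge pointwise to elements of $\cC^{r-1}_K$. By dominated convergence we can pass to the limit in \eqref{flat}, and in the fundamental theorem of calculus in $\xi$ and in $y$. So the limit $\Phi$ belongs to $\cC^r_K$, and $D_\xi\Phi$ and $D_m\Phi$ are the limits of $D_\xi\Phi_n$ and $D_m\Phi_n$. These two derivatives are determined by $\Phi$. If the whole sequence $\Phi_n$ converges, then so do the whole sequences $D_\xi\Phi_n$ and $D_m\Phi_n$, and the induction hypothesis applies to them.
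\end{proof}

\end{document}
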